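\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ov}{\overline}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title[Equivariant vector bundles on affine toric schemes]
{Equivariant vector bundles on affine toric schemes via elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diagonalizable group scheme, equivariant vector bundles, toric scheme}
\subjclass[2020]{Primary 13C10; Secondary 14L30, 14M25}

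\begin{abstract}
Let $G$ be a diagonalizable group scheme over a commutative ring $R$, acting
on an affine toric scheme $\Spec(A)$ through its torus. We give a short proof
of the theorem of Krishna and Ravi which gives conditions for all
$G$-equivariant vector bundles on $\Spec(A)$ to be equivariantly extended from
$R$. We need only one of their conditions, namely that finitely generated
projective $A^G$-modules are extended from $R$. This condition is also
necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
The purpose of this note is to prove the main result of Krishna and Ravi
\cite[Theorems~1.3 and 7.7]{KR} by elementary arguments with graded modules.
That result reduces the triviality of equivariant vector bundles on affine
toric schemes to a non-equivariant statement. The results of \cite{KR} on
derived categories are independent of it and are not discussed here.

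\subsection{The equivariant Serre problem}
By the theorem of Quillen and Suslin, vector bundles on an affine space over a
field are trivial. One may ask if this remains true equivariantly when a
reductive group acts linearly on the space. Over $\C$, the answer is negative
for connected non-abelian groups by Knop \cite{Knop}, and for certain finite
groups by Masuda and Petrie \cite{MP}. It is positive for diagonalizable
groups by Masuda, Moser-Jauslin and Petrie \cite{MJP} and by Kraft and Schwarz
\cite{KS}. Masuda proved a similar result for complex affine toric varieties
(see \cite[\S~1.1]{KR}). Krishna and Ravi then treated affine toric schemes
over a noetherian base ring.

Let $R$ be a commutative ring, $P$ an abelian group and $G = \Spec(R[P])$.
Let $L$ be a lattice of finite rank and let $\sigma \subseteq L_{\Q}$ be a
rational polyhedral cone, which may contain lines. A homomorphism
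$\psi: L \to P$ defines an action of $G$ on the monoid algebra
$A = R[\sigma \cap L]$, for which the monomial $e_m$ transforms by the
character $\psi(m)$. We prove the following.

\begin{thm}\label{thm:Main}
Assume that every finitely generated projective $A^G$-module is extended from
$R$. Then every finitely generated $G$-equivariant projective $A$-module is
equivariantly isomorphic to $F \otimes_R A$ for some finitely generated
$G$-equivariant projective $R$-module $F$.
\end{thm}

In \cite{KR}, the ring $R$ is noetherian, and projective modules are assumed
to be extended from $R$ over the algebra of each face of $\sigma$, over its
ring of invariants, and over all Laurent polynomial rings. Since $\sigma$ is
one of its own faces, Theorem~\ref{thm:Main} contains that result. Its
converse also holds (Remark~\ref{remk:Converse}).

The non-equivariant theorems of Gubeladze \cite{Gub} and Swan \cite{Swan},
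which play no part in the proof, verify the hypothesis in many cases. This
gives the next statement, which includes \cite[Theorem~1.4]{KR}.

\begin{cor}\label{cor:Main}
The conclusion of Theorem~\ref{thm:Main} holds in the following cases.
\begin{enumerate}
\item
$R$ is a principal ideal domain.
\item
$\sigma$ contains no line, and $R$ is a regular noetherian ring which has
dimension at most $2$ or contains a field.
\end{enumerate}
\end{cor}

\subsection{Outline of the proof and relation to earlier work}
The proof in \cite{KR} adapts the method of \cite{KS}. It glues
trivializations over the components of the toric boundary, extends the result
to a neighborhood of the boundary, and compares this with a trivialization
over the torus. The transition matrix is descended to an open subset of the
quotient and factored there. The factors are then corrected modulo a high
power of the boundary ideal to remove their poles (see
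\cite[\S~6, Lemmas~7.2--7.6]{KR}). The proof in \cite{MJP}, as explained in
\cite[\S~1]{KR}, depends on the stable triviality theorem of Bass and Haboush.

We change the bundle instead of patching trivializations. On an affine space,
an elementary modification along a coordinate hyperplane twists a chosen
summand of the fiber at the origin by the character of that coordinate. By
induction on the dimension and Lemma~\ref{lem:Modification}, it takes a
non-trivial bundle to a non-trivial bundle. After finitely many modifications,
the fiber has only one character. The bundle is then a twist of a pull-back
from the quotient, so it is trivial. We carry this out in
\S~\ref{section:Poly}, allowing a torus factor. The toric case follows in
\S~\ref{section:Toric} by adding one variable for each inequality defining
$\sigma$. No gluing, approximation of matrices, geometric invariant theory or
$K$-theory is needed. The tools are the lemmas of Schanuel and Nakayama.

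Several ingredients are borrowed. The induction using retractions onto
boundary divisors, the reduction to a faithful action, and the aim of reaching
the quotient are all in \cite{KR}. Elementary modifications are classical
(see \cite{Maruyama}), and their use to shift weights is familiar from
parabolic bundles. Passing between a projective module and such a modification
goes back at least to Seshadri's work on Serre's problem \cite{Seshadri}.
Step~1 of Proposition~\ref{prop:Poly} is a graded version of the usual
criterion for a bundle to descend to a quotient (compare
\cite[Theorem~10.3]{Alper}). The ring used in \S~\ref{section:Toric} is a
variant of Cox's construction \cite{Cox}. Our contribution is the observation
that modifications, combined with this ring, replace the patching argument.

\section{Recollection of graded modules}\label{section:Recall}
\subsection{Actions and gradings}
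A coaction of $R[P]$ on an $R$-module $E$ is the same as a grading
$E = \bigoplus_{a \in P} E_a$ \cite[Expos{\'e}~I, 4.7.3]{SGA3}. Indeed, if we
write the coaction as $v \mapsto \sum_a e_a \otimes p_a(v)$, the axioms say
that the $p_a$ are orthogonal projections whose sum is the identity. In this
way an $R$-algebra $B$ with $G$-action is a graded $R$-algebra, with
$B^G = B_0$, and equivariant $B$-modules are graded $B$-modules. We use this
language from now on. Rings are commutative, $R$ lies in degree zero, and maps
and decompositions of graded modules preserve degrees unless we say otherwise.

A {\sl bundle} over a graded ring $B$ will mean a graded $B$-module whose
underlying module is finitely generated and projective. We write $N_B$ for the
extension of scalars of a module $N$ to $B$. A bundle is {\sl trivial} if it
is isomorphic to $F_B$ for a bundle $F$ over $R$. We write $E\sh{d}$ for $E$
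with all degrees raised by $d$. Shifts and finite sums of trivial bundles are
trivial. Multiplication by a homogeneous unit of degree $d$ gives
$E\sh{d} \simeq E$.

A surjection of graded modules onto a bundle $E$ has a graded section. To get
one, choose any $B$-linear section $s$ and send $v \in E_a$ to the component
of $s(v)$ of degree $a$.

\subsection{Bundles generated in one degree}
Consider the following condition on an $R$-algebra $T$.

\smallskip\noindent
$(\star)$: Every finitely generated projective $T$-module is isomorphic to
$F_T$ for a finitely generated projective $R$-module $F$.
\smallskip

The hypothesis of Theorem~\ref{thm:Main} is $(\star)$ for $A_0$. (The module
$F$ is automatically finitely generated and projective there, since it is
recovered from $F_{A_0}$ through the augmentation $e_m \mapsto 1$.) The
condition passes from $T$ to any $R$-algebra retract $T'$, because
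$N \simeq N_T \otimes_T T'$ for every $T'$-module $N$.

\begin{lem}\label{lem:One-degree}
Let $B$ be a graded $R$-algebra such that $B_0$ satisfies $(\star)$. Then a
bundle $E$ over $B$ which is generated in a single degree is trivial.
\end{lem}
\begin{proof}
After a shift, $E$ is generated in degree zero. It is then a graded quotient,
hence a graded summand, of a free module $B^r$ with basis in degree zero.
So $E$ is the image of an idempotent matrix with entries in $B_0$. The image
$N \subseteq B_0^r$ of the same matrix is a finitely generated projective
$B_0$-module with $E \simeq N_B$. Now apply $(\star)$ to $N$.
\end{proof}

\section{Bundles over polynomial rings}\label{section:Poly}
\subsection{Elementary modifications}
Let $C$ be a graded ring and let $x$ be a variable of degree $d \in P$. We
say that a graded $C[x]$-module $E$ is {\sl extended from $C$} if it is
isomorphic to $N[x] = N \otimes_C C[x]$ for a graded $C$-module $N$. In this
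case $N \simeq E/xE$.

\begin{lem}\label{lem:Modification}
Let $E$ be a bundle over $C[x]$ with a decomposition $E/xE = U \oplus V$, and
let $E' \subseteq E$ be the inverse image of $U$.
\begin{enumerate}
\item
$E'$ is a bundle over $C[x]$, and $E'/xE' \simeq U \oplus V\sh{d}$.
\item
If $E'$ is extended from $C$, then so is $E$.
\end{enumerate}
\end{lem}
\begin{proof}
The modules $U$ and $V$ are bundles over $C$. Since
$E/E' \simeq V \simeq V[x]/xV[x]$, Schanuel's lemma gives an isomorphism of
ungraded modules $E' \oplus V[x] \simeq E \oplus xV[x]$. Hence $E'$ is
finitely generated and projective.

The inclusions $xE' \subseteq xE \subseteq E'$ give an exact sequence of
graded $C$-modules
\begin{equation}\label{eqn:Sequence}
0 \to xE/xE' \to E'/xE' \to E'/xE \to 0.
\end{equation}
The right term is $U$, so the sequence splits. The left term is isomorphic to
$V\sh{d}$, because multiplication by $x$ is injective on $E$. This proves (1).

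Suppose that $E' = N[x]$, and identify $N$ with $E'/xE'$. As
\eqref{eqn:Sequence} splits, we can write $N = N' \oplus N''$ with
$N'' = xE/xE'$. Inside $E' = N[x]$ we then have
\[
xE = N'' + xN[x] = xN'[x] \oplus N''[x].
\]
Thus $E\sh{d} \simeq xE \simeq (N'\sh{d} \oplus N'')[x]$, which proves (2).
\end{proof}

\subsection{Moving all generators to one degree}
\begin{prop}\label{prop:Poly}
Let $D = R[L]$ and $B = D[x_1, \dots, x_n]$. Suppose that the $R$-algebra $B$
is graded by an abelian group $P$ so that all $e_m$ $(m \in L)$ and all $x_i$
are homogeneous. If $B_0$ satisfies $(\star)$, then every bundle over $B$ is
trivial.
\end{prop}
\begin{proof}
We use induction on $n$, for all gradings at once. Let $S \subseteq P$ be the
monoid generated by the degrees of the $e_m$ and the $x_i$, and let $P'$ be
the subgroup $S - S$. Collecting degrees by cosets of $P'$ decomposes any
bundle into a finite sum of shifts of $P'$-graded bundles. So we may assume
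that $P = S - S$.

Set $x = x_1 \cdots x_n$, with $x = 1$ if $n = 0$. The ring $B[x^{-1}]$ now
has a homogeneous unit of every degree. Therefore
\begin{equation}\label{eqn:Torus}
\text{every graded $B[x^{-1}]$-module is generated in degree zero.}
\end{equation}
Together with Lemma~\ref{lem:One-degree}, this settles the case $n = 0$.

Let $n \ge 1$ and set $C_i = D[x_j : j \neq i]$, so that $B = C_i[x_i]$. Since
$(C_i)_0$ is a retract of $B_0$, all bundles over $C_i$ are trivial by
induction. For a bundle $E$ over $B$, set $\ov{E} = E/(x_1, \dots, x_n)E$. A
trivialization $E/x_iE \simeq F_{C_i}$ induces $\ov{E} \simeq F_D$. Hence
$\ov{E}$ is a trivial bundle over $D$, and
\begin{equation}\label{eqn:Hyperplane}
E/x_iE \simeq \ov{E} \otimes_D C_i \quad \text{for } 1 \le i \le n.
\end{equation}
We shall not need any compatibility between these isomorphisms.

\smallskip
{\sl Step 1. If $\ov{E}$ is generated in a single degree, then $E$ is trivial.}

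We may assume that this degree is zero. Consider the finitely generated graded
module $N = E/BE_0$, which has $N_0 = 0$. By \eqref{eqn:Hyperplane}, each
$E/x_iE$ is generated in degree zero, so $x_iN = N$. Hence $xN = N$, and
Nakayama's lemma gives $b \in B$ with $(1 - bx)N = 0$. Thus the homogeneous
element $x$ acts bijectively on $N$, which makes $N$ a graded
$B[x^{-1}]$-module. By \eqref{eqn:Torus} we get $N = 0$. So $E$ is generated
in degree zero, and Lemma~\ref{lem:One-degree} applies.

\smallskip
{\sl Step 2. If $E$ is non-trivial, $\ov{E} \simeq U \oplus V$ and $s \in S$,
then there is a non-trivial bundle $E'$ with
$\ov{E'} \simeq U \oplus V\sh{s}$.}

By iteration, it is enough to treat the generators of $S$. If $s = \deg(e_m)$,
then $V\sh{s} \simeq V$ and we take $E' = E$. Let $s = \deg(x_i)$. By
\eqref{eqn:Hyperplane} we have $E/x_iE \simeq U_{C_i} \oplus V_{C_i}$.
Lemma~\ref{lem:Modification}(1) gives a bundle $E'$ with
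$E'/x_iE' \simeq U_{C_i} \oplus V_{C_i}\sh{s}$, and so
$\ov{E'} \simeq U \oplus V\sh{s}$. If $E'$ were trivial, it would be extended
from $C_i$. Lemma~\ref{lem:Modification}(2) would then give
$E \simeq (E/x_iE)[x_i]$, which is trivial because $E/x_iE$ is. Hence $E'$ is
non-trivial.

\smallskip
{\sl Step 3. Conclusion.}

For any bundle $E$, the trivial bundle $\ov{E}$ has a decomposition
$V_1 \oplus \dots \oplus V_k$ in which each $V_j$ is generated in a single
degree $a_j$. Suppose that non-trivial bundles exist, and choose a non-trivial
$E$ and such a decomposition with $k$ as small as possible. By Step~1, we have
$k \ge 2$. Since $P = S - S$, there are $s_1, s_2 \in S$ with
$a_1 + s_1 = a_2 + s_2$. Two applications of Step~2 give a non-trivial bundle
$E''$ with
\[
\ov{E''} \simeq \bigl(V_1\sh{s_1} \oplus V_2\sh{s_2}\bigr) \oplus V_3 \oplus
\dots \oplus V_k.
\]
The summand in parentheses is generated in a single degree. This contradicts
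the choice of $k$.
\end{proof}

\section{Bundles over affine toric schemes}\label{section:Toric}
We return to $A = R[\sigma \cap L]$, graded by $\deg(e_m) = \psi(m)$.

\subsection{The main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose a homomorphism $l = (l_1, \dots, l_n): L \to \Z^n$ such that $\sigma$
is defined by the inequalities $l_i \ge 0$. Grade $B = R[L][x_1, \dots, x_n]$
by $P \times \Z^n$, setting
\[
\deg(e_m) = (\psi(m), -l(m)), \qquad \deg(x_i) = (0, \epsilon_i),
\]
where $\epsilon_1, \dots, \epsilon_n$ is the standard basis of $\Z^n$. Call
the second component of a degree its {\sl weight}. A monomial $e_m x^v$ with
$v \in \Z_{\ge 0}^n$ has weight zero exactly when $v = l(m)$. Hence
$e_m \mapsto e_m x^{l(m)}$ identifies the $P$-graded algebra $A$ with the part
of $B$ of weight zero. In particular, $B_{(0,0)} = A_0$ satisfies $(\star)$.

Let $E$ be a bundle over $A$, and place it in weight zero. By
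Proposition~\ref{prop:Poly}, there is a $(P \times \Z^n)$-graded bundle $F$
over $R$ with
\begin{equation}\label{eqn:Upstairs}
E \otimes_A B \simeq F \otimes_R B.
\end{equation}
The left side is generated in weight zero. Setting all $x_i = 0$, we see that
the $R[L]$-module $F \otimes_R R[L]$ is generated in weight zero too. So all
its weights, and in particular those of $F$, lie in the subgroup $l(L)$.

For each non-zero homogeneous component of $F$, write its weight as $l(m)$ and
shift that component by $\deg(e_m)$. This moves it to weight zero. It does not
change $F \otimes_R B$ up to isomorphism, as $e_m$ is a unit of $B$. We may
therefore assume that $F$ lies in weight zero. The part of weight zero of
\eqref{eqn:Upstairs} is then an isomorphism $E \simeq F \otimes_R A$ of
$P$-graded $A$-modules.
\end{proof}

\begin{remk}\label{remk:Converse}
The same shifting argument proves the converse of Theorem~\ref{thm:Main}. Let
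$N$ be a finitely generated projective $A_0$-module, placed in degree zero,
and suppose that $N_A \simeq F_A$ for a bundle $F$ over $R$. Let $L'$ be the
group of units of $\sigma \cap L$. Reducing modulo the monomials $e_m$ with
$m \notin L'$, we find that $F_{R[L']}$ is generated in degree zero. So the
degrees of $F$ lie in $\psi(L')$, and we can move $F$ to degree zero using
units of $A$. Taking parts of degree zero gives $N \simeq F_{A_0}$.
\end{remk}

\subsection{Base rings for which the hypothesis holds}
We have $A^G = R[M]$, where $M = \sigma \cap \Ker(\psi)$. This monoid is
cancellative, torsion-free and normal, and it is finitely generated by
Gordan's lemma. It has no non-trivial units if $\sigma$ contains no line. We
use the same non-equivariant results as \cite[\S~5]{KR}.

\begin{thm}[Gubeladze, Swan]\label{thm:GS}
Let $M$ be a finitely generated, cancellative, torsion-free, normal
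commutative monoid. Then finitely generated projective $R[M]$-modules are free
in the following cases.
\begin{enumerate}
\item
$R$ is a principal ideal domain.
\item
$M$ has no non-trivial units, and $R$ is a regular local ring which has
dimension at most $2$ or contains a field.
\end{enumerate}
\end{thm}

For (1), see \cite{Gub}. For (2), see \cite[Theorem~1.2, Corollary~3.5]{Swan},
and also \cite[Theorems~4.3, 4.4]{MK} for arbitrary regular rings containing a
field.

As our hypothesis concerns only the ring $A^G$, the ordinary patching theorem
of Quillen is enough to pass to non-local rings. The next statement contains
\cite[Theorem~8.4]{KR}. Its proof is the homotopy trick of Swan and Weibel.

\begin{cor}\label{cor:Local}
Suppose that $\sigma$ contains no line and let $M = \sigma \cap \Ker(\psi)$.
Assume that finitely generated projective $R_{\fm}[M]$-modules are free for
every maximal ideal $\fm$ of $R$. Then every bundle over $A$ is trivial.
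\end{cor}
\begin{proof}
The linear form $h = l_1 + \dots + l_n$ is positive on $M \setminus \{0\}$.
Define an $R$-algebra map $\theta: A_0 \to A_0[t]$ by
$\theta(e_m) = e_m t^{h(m)}$. Let $N$ be a finitely generated projective
$A_0$-module. Its base change $\theta^*N$ becomes free after localizing at any
maximal ideal of $R$, hence after localizing at any maximal ideal of $A_0$.

By \cite[Theorem~1]{Quillen}, a finitely presented $A_0[t]$-module is extended
from $A_0$ if this holds locally at every maximal ideal of $A_0$. So the
specializations of $\theta^*N$ at $t = 1$ and $t = 0$ are isomorphic. The
first is $N$. The second is extended from $R$, because $\theta|_{t=0}$ factors
through $R$. Thus $A_0$ satisfies $(\star)$ and Theorem~\ref{thm:Main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
For (1), combine Theorems~\ref{thm:Main} and \ref{thm:GS}(1). For (2), combine
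Corollary~\ref{cor:Local} and Theorem~\ref{thm:GS}(2).
\end{proof}

If $G$ acts linearly on a polynomial ring over a principal ideal domain or a
local ring, then the homogeneous components of the module of linear forms are
free, so the variables can be chosen homogeneous. The cones $\Q_{\ge 0}^n$ and
$\Q_{\ge 0}^n \times \Q^r$ therefore give the two parts of
\cite[Theorem~1.4]{KR}.

\end{document}
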